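# Thermodynamic limit and reversal of the particle current in a symmetric exclusion process with travelling-wave hopping rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marathe, Jain and Dhar (J. Stat. Mech. 2008, P11014) computed the DC current of a symmetric exclusion process whose hopping rates are modulated by a travelling wave. At second order in the amplitude they found a current of order unity, with a direction fixed by that of the wave. We treat the same model without a formal expansion. We prove that the current has a thermodynamic limit for all parameters, and that the second-order formula is asymptotically exact in this limit for weak drive, for fast drive, and at high density. For slow drive with wave number near $0$ or $\pi$, we determine the leading current exactly at every amplitude. Near $\pi$ its sign is opposite to the second-order prediction. As a result, the current can be reversed by changing any one of amplitude, frequency, density and wave number.

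## I. Introduction

The symmetric exclusion process (SEP) describes diffusing particles that interact only through a hard core [1]. On a ring with static rates it carries no current. Jain, Marathe, Chaudhuri and Dhar [2] found that modulating the rates at two sites pumps a current of order $1/L$ around a ring of $L$ sites.

Marathe, Jain and Dhar [3] then modulated all the rates, as $f_0+f_1\sin(\omega t+ql)$. We set $f_0=1$ and $f_1=\varepsilon$. For large $L$ and density $\rho$, their result for the DC current at order $\varepsilon^2$ is

$$\bar J\simeq K\rho^2(1-\rho),\qquad K=\frac{\varepsilon^2\mu\,\omega\sin q}{\mu^2+\omega^2},\qquad \mu=2(1-\cos q).\tag{1}$$

They recovered its large-$\omega$ form from an expansion in $1/\omega$. Neither expansion comes with a remainder estimate. Since the relaxation time grows with $L$, they leave open whether a current survives when $L\to\infty$ at fixed $\varepsilon$ and $\omega$.

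The second-order calculation was later extended to other hopping rules [4,5]. One of these shows a reversal at half filling, whereas the rule of [3] shows none at that order. Reversals have also been found for moving defects, by simulation and mean-field theory [6], and derived from symmetry conditions on the drive [7]. For the model of [3] we know of no proof of a nonzero current in the thermodynamic limit, and no exact many-particle result at finite amplitude and slow drive.

We prove the following for all $0<\varepsilon<1$ and $0<\rho<1$. The constants $C$ depend only on a lower bound $\omega_0>0$ for the frequency.

**(i)** There is a continuous function $J_\infty(\rho,\varepsilon,q,\omega)$ such that, on every ring,

$$|\bar J-J_\infty|\le CL^{-1/2}(\ln L)^{3/2}.\tag{2}$$

**(ii)** With $\kappa=\varepsilon^2/\omega$,

$$|\bar J-K\rho^2(1-\rho)|\le C\kappa\,(\kappa^{1/4}+L^{-1}).\tag{3}$$

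**(iii)** On every ring,

$$|\bar J-K(1-\rho)|\le C(1-\rho)^2\ln\frac{1+\varepsilon}{1-\varepsilon}.\tag{4}$$

Hence every drive with $0<q<\pi$ has $J_\infty>0$ at sufficiently high density.

**(iv)** For $q_0=0$ or $\pi$, and any $w>0$,

$$\lim_{\delta\to0}\ \delta^{-1}J_\infty(\rho,\varepsilon,q_0+\delta,w\delta^2)=j>0,\tag{5}$$

where $j$ is determined by the first-order differential equation (26).

The last result changes the picture given by Eq. (1). That formula is positive throughout $0<q<\pi$, but Eq. (5) gives a negative current just below $\pi$, at every amplitude and density.

Our main tool is the exponential of the height function. Gärtner [8] used this transformation to linearize the asymmetric exclusion process, and Dembo and Tsai [9] extended it to longer jumps. It does not linearize the present model. We use it to obtain upper and lower bounds on the current that are uniform in $L$.

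Section II defines the model and derives two exact identities. Sections III to VI prove (i) to (iv) in turn, and Sec. VII contains a discussion.

## II. Definition of model

The ring has $L\ge10$ sites, with occupations $n_l\in\{0,1\}$ and $N=\rho L$ particles. A particle at $l$ jumps to each empty neighbour at rate

$$u_l=1+\varepsilon v_l,\qquad v_l=\sin(\theta+ql),\qquad\theta=\omega t,\tag{6}$$

where $qL$ is a multiple of $2\pi$. The rates across the bond $(l,l+1)$ are $r_l^+=u_ln_l(1-n_{l+1})$ and $r_l^-=u_{l+1}n_{l+1}(1-n_l)$. The generator is $\mathcal LF=\sum_l(r_l^++r_l^-)(F^{l,l+1}-F)$, where the superscript exchanges two occupations. The instantaneous current is

$$J_l=r_l^+-r_l^-=u_ln_l-u_{l+1}n_{l+1}+(u_{l+1}-u_l)n_ln_{l+1}.\tag{7}$$

Let the height $h_l$ change by $+1$ or $-1$ when a particle crosses $(l,l+1)$ to the right or left. We choose $h_0(0)=0$ and

$$h_{l-1}-h_l=n_l-\rho,\tag{8}$$

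a relation that the dynamics preserves. The DC current is $\bar J=\lim_{t\to\infty}E\,h_0(t)/t$.

For real $\lambda$, the vector $E[e^{\lambda h_0(t)};\,n(t)=n]$ obeys a linear equation with periodic coefficients. Its propagator over one period is strictly positive. By the Perron–Frobenius theorem, there is an initial distribution for which this vector is $e^{\gamma t}$ times a periodic vector. Every other initial distribution gives the same growth rate $\gamma=\gamma(\lambda)$. Jensen's inequality yields

$$\lambda\bar J\le\gamma.\tag{9}$$

The two signs of $\lambda$ therefore bound $\bar J$ from the two sides.

For functions $F(n,\theta)$ periodic in $\theta$, let $\tau$ be the substitution $n_l\to n_{l+1}$, $\theta\to\theta+q$. Using the special initial distribution, define a probability average by

$$\langle F\rangle\propto\int_0^{2\pi/\omega}dt\;e^{-\gamma t}\sum_lE\big[e^{\lambda h_l(t)}(\tau^lF)(n(t),\omega t)\big],\qquad\langle1\rangle=1.\tag{10}$$

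The integrand is periodic, so its time derivative integrates to zero. This gives

$$\gamma\langle F\rangle=\big\langle\omega\partial_\theta F+\mathcal LF+[(e^\lambda-1)r_0^++(e^{-\lambda}-1)r_0^-]F^{0,1}\big\rangle.\tag{11}$$

Shifting the summation index and using Eq. (8) gives

$$\langle\tau F\rangle=\langle e^{\lambda(n_0-\rho)}F\rangle.\tag{12}$$

Taking $F=1$ in Eq. (11) shows that $\gamma=O(\lambda)$ for bounded $\lambda$, uniformly in $L$.

## III. Thermodynamic limit: $L\to\infty$

We compare every large ring with one finite segment. The comparison uses the monotone coupling familiar from growth models with unknown stationary states [10,11].

Give each bond a Poisson clock of rate 4, whose ticks carry marks uniform in $(-2,2)$. A mark in $(0,u_l)$ attempts a right jump, and a mark in $(-u_{l+1},0)$ attempts a left jump. On the integer heights $H_l=h_l-\rho l$ these attempts act as

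$$H_l\to\min(H_{l-1},H_{l+1}+1),\qquad H_l\to\max(H_{l-1}-1,H_{l+1}).$$

Both maps preserve order and commute with adding an integer. So the maximum difference between two profiles driven by the same clocks never increases.

Let $T$ be a large integer. Start from $H_l=\lceil-\rho l\rceil$ and run only the clocks with $|l|\le8T$. Let $\xi=H_0(T)$, and let $\Xi_T$ be its mean when the initial phase is zero. In a time interval of bounded length, the largest number $M$ of ticks of any of these clocks satisfies $P(M\ge k)\le CTe^{-k}$.

Any other initial phase is reached after waiting a time at most $2\pi/\omega_0$. The wait changes the starting profile by at most $M$, and the extra running time changes $H_0$ by a bounded amount on average. Hence $E\xi=\Xi_T+O(\ln T)$ for every initial phase.

Next, reveal the clocks one unit of time after another. Resampling the $i$th unit changes $\xi$ by at most $M_i+M_i'$, the sum of the old and new maximal tick counts. The martingale differences of $\xi$ thus obey $|d_i|\le M_i+EM_i$. From $e^x\le1+x+x^2e^{|x|}$ we obtain, for $|\lambda|\le T^{-1/2}$,

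$$Ee^{\lambda\xi}\le C\exp(\lambda\Xi_T+C\lambda^2T\ln^2T).\tag{13}$$

Now take a ring with $L\ge20T$ and a bond $x$. Stopping the clocks farther than $8T$ from $x$ can affect $h_x(t+T)$ only if successive ticks carry the change across $8T$ bonds. On each side the number of such steps is Poisson with mean $4T$, so this has probability at most $2e^{-T}$. By Cauchy–Schwarz, this event contributes at most $e^{-T/2+O(\sqrt T)}$ to $Ee^{\lambda[h_x(t+T)-h_x(t)]}$. That is less than $e^{\lambda\Xi_T}$, since $|\Xi_T|\le4T$.

Outside this event, monotonicity places $h_x(t+T)-\xi$ between $\min h_{x+l}(t)-2$ and $\max h_{x+l}(t)+2$. The extrema are over $|l|\le8T+1$, and $\xi$ is built from the clocks around $x$. Therefore

$$E[e^{\lambda h_x(t+T)}\mid h(t)]\le Ce^{\lambda\Xi_T+C\lambda^2T\ln^2T}\sum_{|l|\le8T+1}e^{\lambda h_{x+l}(t)}.$$

Summing over $x$ and iterating gives $\gamma T\le\lambda\Xi_T+C\ln T+C\lambda^2T\ln^2T$. Equation (9), with $\lambda=\pm(T\ln T)^{-1/2}$, then gives

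$$|\bar J-\Xi_T/T|\le CT^{-1/2}(\ln T)^{3/2}.\tag{14}$$

For rational $\rho$ and $q/2\pi$ there are arbitrarily large rings, so Eq. (14) makes $\Xi_T/T$ uniformly Cauchy on these parameters. For fixed $T$, the function $\Xi_T$ is continuous in $(\varepsilon,q,\omega)$. It changes by at most 1 when $\rho$ changes by less than $1/(8T+1)$. Hence $\Xi_T/T$ converges uniformly for all parameters with $\omega\ge\omega_0$, and its limit $J_\infty$ is continuous. Taking $T=\lfloor L/20\rfloor$ proves Eq. (2).

## IV. Weak or fast drive: $\varepsilon^2/\omega\ll1$

In this section we put

$$\alpha=\varepsilon/\omega,\qquad\lambda=\pm8\kappa,\qquad\eta=\kappa^{1/4}+1/L.$$

Since $\omega\ge\omega_0$, both $\alpha$ and $\lambda$ are $O(\eta)$, and $\lambda=O(\varepsilon\eta)$.

For a set $A$ of sites let $n_A=\prod_{x\in A}n_x$. Two sets are neighbours if they differ by moving one point to an adjacent free site. Let $d$ be the resulting graph distance and $\Delta$ the graph Laplacian. Writing $\mathcal L=\mathcal L_0+\varepsilon\mathcal L_1$, we have $\mathcal L_0n_A=\Delta n_A$ and

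$$\mathcal L_1n_A=\sum_{x\in A}\ \sum_{y=x\pm1\notin A}\big[v_yn_{(A\setminus x)\cup y}-v_xn_A+(v_x-v_y)n_{A\cup y}\big].\tag{15}$$

For $S_k(A)=\langle e^{ik\theta}n_A\rangle$ and $|A|\le4$, Eq. (11) becomes

$$(ik\omega+\Delta)S_k(A)=-\varepsilon\langle e^{ik\theta}\mathcal L_1n_A\rangle+O(\lambda).\tag{16}$$

We need two estimates for a function $\phi$ on sets of a fixed size $p\le4$.

**(a)** *If $k$ is a nonzero integer and $|(ik\omega+\Delta)\phi(A)|\le s[1+d(A,A_0)]$ for all $A$, then $|\phi(A_0)|\le Cs/\omega$.*

Following Combes and Thomas [12], use the scalar product with weight $(1+\omega_0/8)^{-d(A,A_0)}$. Only differences between neighbouring weights contribute to $\mathrm{Im}(\phi,\Delta\phi)$. Each set has at most eight neighbours, so $|\mathrm{Im}(\phi,\Delta\phi)|\le(\omega_0/2)\|\phi\|^2$. Taking the imaginary part of $(\phi,(ik\omega+\Delta)\phi)$ gives $(\omega/2)\|\phi\|\le s\|1+d\|$. At most $(2d+1)^4$ sets lie within distance $d$ of $A_0$, so $\|1+d\|\le C$. Finally, $|\phi(A_0)|\le\|\phi\|$.

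**(b)** *If $0\le\phi\le1$ and $|\Delta\phi|\le s$, then $|\phi(A)-\phi(B)|\le3\sqrt s\,d(A,B)$.*

It suffices to take $s<1$ and neighbouring sets. We use an ordered coupling, as in [13]. Label the points on the unrolled ring so that $x_i\le y_i$ and $U=\sum_i(y_i-x_i)=1$. Evolve both sets with generator $\Delta$. The $i$th points attempt the same moves when $x_i=y_i$, and independent moves otherwise. This preserves $x_i\le y_i$.

Each copy has as many allowed right moves as left moves, so $U$ is a martingale with steps $\pm1$. If $x_i<y_i$, the rightmost point of the cluster containing $x_i$ is also strictly behind its partner, and can move right alone. While $U>0$, its total jump rate is thus at least 2.

Stop when $U$ reaches $0$ or $M=\lceil s^{-1/2}\rceil$. It reaches $M$ with probability $1/M$, and optional stopping for $U^2$ bounds the mean duration by $M/2$. Dynkin's formula gives $|\phi(A)-\phi(B)|\le1/M+sM\le3\sqrt s$.

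We now apply these estimates to Eq. (16). Estimate (a) gives the first bound below. Inserting it in the $k=0$ equation gives the second:

$$S_k(A)=O(\alpha)\quad(k\ne0,\ |A|\le4),\qquad\Delta S_0(A)=O(\kappa)\quad(|A|\le3).\tag{17}$$

Let $m$ be the fraction of occupied sites among $0,\dots,\ell-1$, where $\ell=\min(L,\lceil\kappa^{-1/4}\rceil)$. Let $\|A\|$ be one plus the sum of the distances of the points of $A$ from the origin. In the expansion of $m^p$, terms with coinciding sites have total weight $O(1/\ell)$. Applying (b) to the other terms gives

$$S_0(A)=\langle m^{|A|}\rangle+O(\eta\|A\|),\qquad|A|\le3.\tag{18}$$

The function $e(A)=\sum_{x\in A}e^{-iqx}$ satisfies $\Delta e=-\mu e$, because blocked moves cancel in pairs. This is the structure behind the first-order solution in [2,3]. Also,

$$\langle e^{i\theta}v_xn_B\rangle=\tfrac i2e^{-iqx}S_0(B)+O(\alpha).$$

For $|A|=2$, Eqs. (15), (16) and (18) therefore give

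$$(i\omega+\Delta)S_1(A)=\tfrac i2\varepsilon\mu\langle m^2(1-m)\rangle\,e(A)+O(\varepsilon\eta\|A\|).$$

Without the error term, the solution is the right side divided by $i\omega-\mu$. We apply (a) to the difference between $S_1$ and this solution, at $A_0=\{0,1\}$, and find

$$\langle(u_1-u_0)n_0n_1\rangle=\varepsilon\,\mathrm{Im}[(e^{iq}-1)S_1(A_0)]=K\langle m^2(1-m)\rangle+O(\kappa\eta).\tag{19}$$

We do not know that $m$ is close to $\rho$. The exponential weight supplies a term that compensates for this. Equation (11) with $F=1$ reads

$$\gamma/\lambda=\langle J_0\rangle+\tfrac\lambda2\langle r_0^++r_0^-\rangle+O(\lambda^2).$$

Equation (12), with $F=1$ and with $F=u_0n_0$, gives

$$\langle m\rangle=\rho+O(\eta),\qquad\langle u_0n_0-u_1n_1\rangle=-\lambda(1-\rho)\langle m\rangle+O(\kappa\eta).$$

Here we used Eqs. (17) and (18), which also give $\frac12\langle r_0^++r_0^-\rangle=\langle m(1-m)\rangle+O(\eta)$. Collecting terms,

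$$\gamma/\lambda=K\langle m^2(1-m)\rangle-\lambda\langle(m-\rho)^2\rangle+O(\kappa\eta).\tag{20}$$

We have $|K|\le4\kappa$, and the second derivative of $m^2(1-m)$ is at most 4 in modulus. So the first term differs from $K\rho^2(1-\rho)$ by at most $8\kappa\langle(m-\rho)^2\rangle+O(\kappa\eta)$.

For $\lambda=8\kappa$, Eq. (9) now gives $\bar J\le K\rho^2(1-\rho)+C\kappa\eta$. For $\lambda=-8\kappa$ it gives the matching lower bound. This proves Eq. (3), and justifies both expansions of [3] for the travelling wave with $L\to\infty$ taken first.

## V. Dense system: $1-\rho\ll1$

A hole at $x$ jumps to an occupied site $x\pm1$ at rate $u_{x\pm1}$. For a single hole the master equation is

$$\partial_t\psi_x=u_x(\psi_{x-1}+\psi_{x+1})-(u_{x-1}+u_{x+1})\psi_x.$$

Put $\psi_x=1+\varphi_x$, with $\varphi_x$ a sinusoid in $\theta+qx$. The products $v_x\varphi_x$ cancel, leaving $\partial_t\varphi_x=\mu(\varepsilon v_x-\varphi_x)$. Hence

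$$\psi_x=1+\mathrm{Im}\,\frac{\varepsilon\mu\,e^{i(\theta+qx)}}{\mu+i\omega}\tag{21}$$

is an exact solution at every amplitude. The drift of the hole is the average of $(u_{x+1}-u_{x-1})\psi_x$, which equals $-K$.

To pass to a hole density $\nu=1-\rho>0$, we construct a coordinate $y_x(t)$ in which a free hole has constant drift:

$$\partial_ty_x+u_{x+1}g_x-u_{x-1}g_{x-1}=-K,\qquad g_x=y_{x+1}-y_x.\tag{22}$$

The equation for the increments is

$$\partial_tg_x=(u_x+u_{x+1})g_x-u_{x+2}g_{x+1}-u_{x-1}g_{x-1}.$$

In reversed time this is the master equation of an irreducible walk. It has a unique positive periodic solution with $\sum_xg_x=L$. Uniqueness implies $g_{x+1}(t)=g_x(t+q/\omega)$, so each $g_x$ has time average 1. Since $\partial_tg_x\le4g_x$, we get $0<g_x\le e^{8\pi/\omega_0}$.

Define $y_0$ by Eq. (22) at $x=0$, with the constant on the right chosen to make $y_0$ periodic in time. The same equation then holds at every $x$, and $y_{x+L}=y_x+L$. Because $y_x-x$ is bounded, the constant is the drift $-K$.

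For $|\beta|\le1$ and $f_x=e^{\beta y_x}$, Eq. (22) gives

$$\partial_tf_x+u_{x+1}(f_{x+1}-f_x)+u_{x-1}(f_{x-1}-f_x)\le(-\beta K+C\beta^2)f_x.\tag{23}$$

Let $X_i$ be the ordered hole positions on the unrolled ring, with $X_{i+\nu L}=X_i+L$. Set

$$Z=\sum_{i=1}^{\nu L}e^{-\beta i/\nu}f_{X_i}.$$

The summand is periodic in $i$. A pair $X_i=x$, $X_{i+1}=x+1$ blocks two jumps. Relative to free holes, this adds to the drift of $Z$ the amount

$$-e^{-\beta i/\nu}(f_{x+1}-f_x)(u_{x+1}-e^{-\beta/\nu}u_x).\tag{24}$$

Choose $\beta=\pm\nu\ln[(1+\varepsilon)/(1-\varepsilon)]$. Both brackets then have the sign of $\beta$ or vanish, so (24) is never positive. By Eq. (23), $EZ$ grows at a rate at most $-\beta K+C\beta^2$.

Jensen's inequality, for both signs of $\beta$, bounds the mean hole velocity $V$ by $|V+K|\le C|\beta|$. Since $\bar J=-\nu V$, this is Eq. (4). If the chosen $|\beta|$ exceeds 1, Eq. (4) follows directly from $|V|\le4$ and $|K|\le1$.

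## VI. Slow drive of arbitrary amplitude: $q$ near $0$ or $\pi$

Let $q=q_0+\delta$, with $q_0=0$ or $\pi$. For small $\delta$, the rates near the origin are close to $a=1+\varepsilon\sin\theta$ on even sites and $b=1+\varepsilon\sin(\theta+q_0)$ on odd sites. With these rates frozen, there is a reversible product measure $P_z$ for each fugacity $z\in[0,\infty]$. Its densities on the two sublattices are $p_a=z/(z+a)$ and $p_b=z/(z+b)$. Define

$$R(z,\theta)=\frac{p_a+p_b}2,\qquad D(\theta)=\frac{2ab}{a+b},\qquad\sigma=Dz\,\partial_zR.\tag{25}$$

These play the roles of density, diffusivity and conductivity. The static chain with two inequivalent sites was studied by Richards [14], who found that its conductivity departs from the mean-field value.

We will show that $j$ in Eq. (5) is the unique number for which

$$\sigma(z,\theta)\frac{d\ln z}{d\theta}=w\,[R(z,\theta)-\rho]-j,\qquad\frac1{2\pi}\oint R\,d\theta=\rho\tag{26}$$

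has a positive $2\pi$-periodic solution $\bar z(\theta)$. Primes denote derivatives in $\theta$, and constants in this section may depend on $\varepsilon$.

### A. The periodic solution

With $\zeta=\ln z$ and $r=\rho+j/w$, the differential equation is $\sigma\zeta'=w(R-r)$. Two distinct solutions with the same $r$ cannot meet. Two with different $r$ can cross in only one direction, so they cannot meet if both are periodic. Periodic solutions are therefore ordered, and at most one has mean density $\rho$.

For $0<r<1$, the derivative $\zeta'$ has the sign of $\zeta$ when $|\zeta|$ is large. Solutions therefore exist for all negative $\theta$. Given $\zeta(0)=\zeta_0$, the value $\zeta(-2\pi)$ is continuous and strictly increasing in $r$. It is at most $\zeta_0$ for $r=\min_\theta R(e^{\zeta_0},\theta)$, and at least $\zeta_0$ for $r=\max_\theta R(e^{\zeta_0},\theta)$. So exactly one $r$, continuous in $\zeta_0$, gives a periodic solution.

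As $\zeta_0\to\pm\infty$, this $r$ tends to 1 or 0. Since $R=r$ at the extrema of $\zeta$, the whole solution tends to $\pm\infty$. The mean density thus takes every value in $(0,1)$, which proves existence. By uniqueness, $\bar z(\theta+q_0)=\bar z(\theta)$. We write $\bar R(\theta)=R(\bar z(\theta),\theta)$.

### B. Local equilibrium

Take any sequence of rings with $0\ne\delta\to0$, $\omega/\delta^2\to w$ and $N/L\to\rho$. Necessarily $L\ge\pi/|\delta|$, and $L$ may grow arbitrarily fast. Put $\lambda=\Lambda\delta$ with $\Lambda$ fixed. Pass to a subsequence along which $\langle\cdot\rangle$ converges on continuous local functions.

In the limit, Eqs. (11) and (12) show that the law $P$ of $n$, given $\theta$, is stationary for the frozen rates and invariant under shifts by two sites. Holley's entropy argument [15] identifies such laws, as follows.

Let $f$ be the density of $P$ relative to $P_1$ on an interval $I$, and put

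$$\mathcal D_l(f)=P_1\big[(r_l^++r_l^-)(\sqrt{f^{l,l+1}}-\sqrt f)^2\big].$$

The marginal on $I$ is stationary for the exchanges inside $I$, together with flips of the two end sites at bounded effective rates. Its support is closed under these moves, so we may test stationarity with $\ln f$. By $\ln x\le2(\sqrt x-1)$ and reversibility, an interior bond contributes at most $-\mathcal D_l(f)$. By $\ln x\le x$, each end contributes at most a constant. Hence $\sum_l\mathcal D_l(f)\le C$, independently of $I$.

By convexity, $\mathcal D_l$ cannot increase when we restrict to a subinterval containing the bond. Long intervals contain arbitrarily many even translates of a given interval. So every $\mathcal D_l$ vanishes, and $f$ depends only on the particle number in $I$.

Thus $P$ is exchangeable on each sublattice. By de Finetti's theorem it is a mixture of product measures with sublattice densities $p_a,p_b$. Moreover, $P(J_0F)=0$ whenever $F$ does not depend on $n_0,n_1$. Taking $F$ to be a function of the two densities gives $ap_a(1-p_b)=bp_b(1-p_a)$. Each component is therefore some $P_z$.

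The limit of $\langle F\rangle$ is then the mean of $P_z(F)$ over some joint law of $(z,\theta)$. By Eq. (12), this law is invariant under $\theta\to\theta+q_0$.

### C. The current

We first remove the product term in Eq. (7). Decompositions of this kind are known for other non-gradient models [16]. Let $c_l=(u_{l+1}-u_l)/(u_{l+1}+u_l)$ and $G=c_0n_0n_1$. Direct calculation gives

$$\mathcal L(n_0n_1)=-(u_0+u_1)n_0n_1+n_{-1}n_1[u_{-1}(1-n_0)+u_0n_0]+n_0n_2[u_2(1-n_1)+u_1n_1].$$

Hence $J_0+\mathcal LG=X-\tau Y$ exactly, where

$$\begin{aligned}X&=u_0n_0+c_0\,n_{-1}n_1[u_{-1}(1-n_0)+u_0n_0],\\Y&=u_0n_0-c_{-1}\,n_{-1}n_1[u_1(1-n_0)+u_0n_0].\end{aligned}\tag{27}$$

We have $u_0=a$ and $u_{\pm1}=b\pm\delta b'+O(\delta^2)$. Put $c=(b-a)/(b+a)$ and $c_b=\partial c/\partial b$. Then $Y=\Phi+O(\delta)$ and $X-Y=\delta Q+O(\delta^2)$, with

$$\begin{aligned}\Phi&=an_0+c\,n_{-1}n_1[b(1-n_0)+an_0],\\Q&=2b'n_{-1}n_1[(bc_b-c)(1-n_0)+ac_bn_0].\end{aligned}$$

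Let $W(\theta)>0$ solve $W'=\Lambda(\bar R-\rho)W$. It is periodic and invariant under $\theta\to\theta+q_0$. Equation (12), applied to $W(\theta-q)Y$, gives

$$\langle W\,\tau Y\rangle=\langle WY[1+\lambda(n_0-\bar R)]\rangle+o(\delta).$$

Insert $F=W(1+\lambda G)$ in Eq. (11), noting that $r_0^\pm G^{0,1}=0$. The result is

$$\frac{\gamma}{\delta^2}\langle W\rangle=\Lambda\Big\langle W\Big[w(\bar R-\rho)+Q+\Lambda\Big(\frac{r_0^++r_0^-}2-(n_0-\bar R)\Phi\Big)\Big]\Big\rangle+o(1).\tag{28}$$

The right side involves only bounded local functions, so we can evaluate its limit in the measures $P_z$. Using $ap_a(1-p_b)=bp_b(1-p_a)$, we find

$$\begin{aligned}P_z(\Phi)&=ap_a(1+cp_b)=DR,\\P_z(Q)&=2b'[ac_bp_ap_b-cp_b^2(1-p_a)]=2b'\,\partial_b(DR),\\P_z\big(\tfrac12(r_0^++r_0^-)-n_0\Phi\big)&=ap_a(1-p_b)-ap_a(1+cp_b^2)=-p_bDR.\end{aligned}\tag{29}$$

The shift $\theta\to\theta+q_0$ exchanges $a$ and $b$ and leaves $W,D,R,\bar R$ unchanged. Under the average we may therefore replace $p_a$ and $p_b$ by $R$. Likewise $2b'\partial_b(DR)$ may be replaced by $\Psi(z,\theta)=\partial_\theta(DR)$, taken at fixed $z$. Let $E_W$ denote the limiting law of $(z,\theta)$, reweighted by $W$. Then

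$$\lim\gamma/\delta^2=\Lambda E_W\big[w(\bar R-\rho)+\Psi(z,\theta)-\Lambda(R-\bar R)DR\big].\tag{30}$$

Next apply Eq. (12) to $F=WD\bar R$ and keep the terms of order $\delta$. By Eq. (26), $(D\bar R)'=w(\bar R-\rho)-j+\Psi(\bar z,\theta)$. Hence

$$0=E_W\big[w(\bar R-\rho)-j+\Psi(\bar z,\theta)-\Lambda(R-\bar R)D\bar R\big].$$

Subtracting $\Lambda$ times this from Eq. (30) gives

$$\lim\gamma/\delta^2=\Lambda j+E_W\big[\Lambda\{\Psi(z,\theta)-\Psi(\bar z,\theta)\}-\Lambda^2D(R-\bar R)^2\big].\tag{31}$$

We have $\partial_\theta p_a=-(a'/a)p_a(1-p_a)$, and similarly for $p_b$. Both densities increase with $z$, so $|\Psi(z,\theta)-\Psi(\bar z,\theta)|\le C|R-\bar R|$. Also $D\ge1-\varepsilon$. Completing the square bounds the last term of Eq. (31) by a constant independent of $\Lambda$.

Every subsequence has a further subsequence to which this argument applies. Equation (9) therefore gives

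$$\limsup\ \Lambda(\bar J/\delta-j)\le C\qquad\text{for every real }\Lambda.$$

Letting $\Lambda\to\pm\infty$ proves that $\bar J/\delta\to j$. The sequence of rings was arbitrary, and by (i) rings approximate $J_\infty$ to any accuracy at each $\delta$. The limit in Eq. (5) follows.

### D. The two cases

**(i)** For $q_0=0$, put $s=1+\varepsilon\sin\theta$. Then

$$R=\frac z{z+s},\qquad\sigma=z\Big(\frac s{z+s}\Big)^2.\tag{32}$$

**(ii)** For $q_0=\pi$, put $s=1-\varepsilon^2\sin^2\theta$. Then

$$R=\frac{z(z+1)}{z^2+2z+s},\qquad\sigma=z\cdot\frac s{z^2+2z+s}\cdot\frac{z^2+(1+2z)s}{z^2+2z+s}.\tag{33}$$

In both cases, at fixed $z$ and for $s\ge0$, the density $R$ decreases strictly to zero with $s$, while $\sigma$ increases strictly. Let $s_*(z)\ge0$ solve $R=r$, and put $s_*=0$ if there is no solution. Then $\sigma(z,s)-\sigma(z,s_*)$ has the sign opposite to that of $R-r$.

Since $\sigma(z,s_*(z))$ depends on $z$ alone, its integral against $d\ln z$ over a period vanishes. Integrating Eq. (26) gives

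$$j=-\frac w{2\pi}\oint\frac{[\sigma(z,s)-\sigma(z,s_*)]\,(R-r)}{\sigma(z,s)}\,d\theta>0.\tag{34}$$

The inequality is strict because $R\equiv r$ would force $z$, and hence $s$, to be constant. This completes the proof of Eq. (5).

For small $\varepsilon$, the value of $j$ in case (ii) follows by linearizing Eq. (26). Let $\chi=\rho(1-\rho)$. The oscillating parts $s_1=\frac12\varepsilon^2\cos2\theta$ and $\zeta_1$ satisfy $\chi\zeta_1'=w(\chi\zeta_1+s_1\partial_sR)$. To leading order, $j$ is the average of $-s_1\zeta_1'\,\partial_s\sigma$. At $s=1$ we have $\partial_sR=-\rho(1-\rho)^2$ and $\partial_s\sigma=\rho^2(1-\rho)(4-3\rho)$. Thus

$$j=\frac{\varepsilon^4w\,\rho^2(1-\rho)^2(4-3\rho)}{2(4+w^2)}+O(\varepsilon^6).\tag{35}$$

Finally, fix any $\varepsilon$, $\rho$ and $w$, and take $q=\pi-\delta$ and $\omega=w\delta^2$ with $\delta>0$ small. Equation (1) predicts a positive current, asymptotic to $\varepsilon^2w\rho^2(1-\rho)\delta^3/4$. The true current is $J_\infty=-j\delta+o(\delta)$. It has the opposite sign and is larger by a factor of order $\delta^{-2}$.

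From such a point, each of the following changes alone makes $J_\infty$ positive:

- lowering $\varepsilon$ sufficiently, by Eq. (3);
- raising $\omega$ sufficiently, by Eq. (3);
- raising $\rho$ sufficiently close to 1, by Eq. (4);
- lowering $q$ to $\delta$, by Eq. (5) with $q_0=0$.

Since $J_\infty$ is continuous, it passes through zero along each of these four paths.

## VII. Discussion

We have shown that the current of order unity predicted in [3] persists in the thermodynamic limit at a fixed drive. Equation (1) gives its leading behaviour for weak drive, and at any amplitude for fast drive or high density. For a single hole the second-order current is exact.

The failure of Eq. (1) near $\pi$ has a simple interpretation. At $q=\pi-\delta$ the modulation is $(-1)^l\sin(\omega t-\delta l)$. The wave travels to the left, but the envelope of this alternating pattern travels to the right. The local density and conductivity depend on the square of the envelope, which therefore acts as a second pump. Its current starts at order $\varepsilon^4$, as in Eq. (35), so a second-order calculation cannot detect it.

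Several questions remain. We do not expect the exponents in Eqs. (2) and (3) to be optimal: on a fixed ring, the correction to the second-order current is $O(\varepsilon^4)$. The proof of Eq. (5) gives no rate of convergence, so it does not locate the zeros of the current. Similar envelopes arise near every rational value of $q/2\pi$, which suggests further reversals at low frequency. We have not proved this, because the decomposition (27) is adapted to periods one and two.
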